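# Global Ruijsenaars duality for spin Sutherland systems with Lorentzian spin

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fehér and Ayadi identified the reduction of $T^*U(n)$ at a minimal coadjoint orbit with $\mathbb C^\times\times\mathbb C^{n-1}$, the completed Ruijsenaars dual of the Sutherland phase space. We extend their theorem from this one-parameter family to the open cone of all orbits of Lorentzian signature. The reduced space is globally symplectomorphic to $\mathbb C^\times\times\mathbb C^{n-1}\times\mathcal O$, where $\mathcal O$ is a coadjoint orbit of $U(n-1)$, and the spectral gaps of the Lax matrix become $|z_j|^2+S_{jj}$. Among all orbits of all compact simple Lie groups, these are exactly the ones for which neither the particles nor the dual particles can collide. We also prove the analogous theorem for the compactified Ruijsenaars–Schneider system.

## 1. Introduction

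Let $n\ge2$, $m=n-1$, and $G=U(n)$ or $SU(n)$. Write points of $T^*G$ as $(g,L)$, with $L$ Hermitian, and traceless if $G=SU(n)$. The symplectic form is $\omega=d\theta$, where $\theta=-i\operatorname{tr}(L\,dg\,g^{-1})$. Hamiltonian vector fields satisfy $\iota_{v_f}\omega=-df$. Conjugation by $PU(n)$ has moment map
$$\Phi(g,L)=L-g^{-1}Lg .$$

After reduction, the invariants of $L$ are the spin Sutherland Hamiltonians, and the eigenvalues $e^{iq_a}$ of $g$ are the particle positions. The invariants of $g$ are the dual, rational spin Ruijsenaars Hamiltonians. The eigenvalues $\lambda_1\ge\dots\ge\lambda_n$ of $L$ are the dual positions. Put $I_j=\lambda_j-\lambda_{j+1}$.

### Known results

At the minimal orbit, with spectrum $\pm(x,\dots,x,-mx)$ and $x>0$, the reduced space is the spinless Sutherland phase space [KKS]. Fehér and Ayadi [FA, Theorem 3.12] proved that for $U(n)$ it is also $\mathbb C^\times\times\mathbb C^m$, with $I_j=|z_j|^2+x$. This gave a geometric derivation of Ruijsenaars' action-angle map [Ru]. Its lower-dimensional tori were studied in [LMRS].

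For general orbits, Reshetikhin [Re] established degenerate integrability and duality generically. Fehér and Fairon [FF] obtained action variables on dense open sets. Chen, Jiang, Reshetikhin and Xiao [CJRX] developed stratified superintegrability and analysed $SU(3)$. Ma and Zhang [MZ] determined the spectra over which the torus generated by the $I_j$ acts freely, and proved stratified superintegrability there. To my knowledge, no global dual model of this kind was known for a nonzero non-minimal orbit.

### New results

Call a traceless Hermitian matrix, or its orbit, *Lorentzian* if its signature is $(m,1)$ or $(1,m)$. The symplectic involution
$$(g,L)\mapsto(\bar g,-\bar L)\tag{1}$$
exchanges the two signatures, so we treat $(m,1)$.

For $\nu_1\ge\dots\ge\nu_m>0$, let $M_\nu(G)$ be the reduction of $T^*G$ at $\operatorname{diag}(\nu_1,\dots,\nu_m,-\sum\nu_j)$. We use the following notation.

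- $\mathcal P$ is the cone of positive definite $m\times m$ matrices, with its Lie–Poisson structure. The coadjoint orbit $\mathcal O_\nu\subset\mathcal P$ consists of the matrices $S$ with spectrum $\nu$.
- $\mathcal A=\{q_1>\dots>q_n>q_1-2\pi,\ \sum q_a=0\}$ is the open alcove, and $\mathbb T^0$ is the regular part of $U(1)^n$.
- $\mathbb C^m$ carries the form $i\sum dz_j\wedge d\bar z_j$, and $\mathbb C^\times$ carries $i\,dZ\wedge d\bar Z/(2|Z|^2)$.

**Theorem A (global duality).** *For every such $\nu$ there are symplectomorphisms*
$$T^*\mathcal A\times\mathcal O_\nu\ \cong\ M_\nu(SU(n))\ \cong\ \mathbb C^m\times\mathcal O_\nu,$$
$$(T^*\mathbb T^0\times\mathcal O_\nu)/\mathfrak S_n\ \cong\ M_\nu(U(n))\ \cong\ \mathbb C^\times\times\mathbb C^m\times\mathcal O_\nu,$$
*where $\mathfrak S_n$ acts on $\mathcal O_\nu$ through its standard $m$-dimensional representation. They have the following properties.*

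1. *On the left, the base point of the cotangent bundle is the spectrum of $g$. On the right,*
$$\lambda_j-\lambda_{j+1}=|z_j|^2+S_{jj},\tag{2}$$
*and for $U(n)$ also $Z=e^{-\lambda_1}/\det g$.*
2. *As $\nu$ varies, they fit together into Poisson diffeomorphisms, with $\mathcal P$ in place of $\mathcal O_\nu$.*
3. *For $\nu=(x,\dots,x)$, where $\mathcal O_\nu$ is a point, the dual coordinates are exactly those of [FA], transported by (1).*

Taking products with $T^*U(1)$ or $T^*\mathbb R$ gives the versions for the two covering groups treated in [FA]. For $n=3$, the theorem covers every orbit with nonzero determinant.

**Corollary.** *On $M_\nu(SU(n))$ the following hold.*

1. *The image of $I$ is $\operatorname{conv}(\mathfrak S_m\nu)+\mathbb R_{\ge0}^m$.*
2. *The flow of a Hamiltonian $\mathcal H(I)$ is, on the whole phase space,*
$$z_j(s)=e^{iw_js}z_j,\qquad S_{jk}(s)=e^{i(w_k-w_j)s}S_{jk},\qquad w_j=\partial\mathcal H/\partial I_j .$$
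*The joint equilibria correspond bijectively to the distinct rearrangements of $\nu$.*
3. *The $|z_j|^2$ and the Gelfand–Tsetlin invariants of $S$ extend the $I_j$ to a Liouville integrable system.*

The Lorentzian hypothesis is sharp in the following sense. Call an element *regular* if its centraliser has dimension equal to the rank.

**Theorem B (sharpness).** *Let $G$ be compact and connected, with simple Lie algebra $\mathfrak g$. Let $\mathcal C\subset\mathfrak g$ be an adjoint orbit, and consider the pairs $(g,J)\in G\times\mathfrak g$ with $J-\operatorname{Ad}_{g^{-1}}J\in\mathcal C$. The following are equivalent:*

- *(a) $g$ is regular for every such pair;*
- *(b) $J$ is regular for every such pair;*
- *(c) $\mathfrak g\cong\mathfrak{su}(n)$ and $-i\mathcal C$ is Lorentzian.*

There is also a relativistic version. Take $\gamma_1,\dots,\gamma_n>0$ with $\sum\gamma_a=2\pi$, and put
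$$\mathcal M_\gamma=\{(g,A)\in SU(n)^2: Ag^{-1}A^{-1}g\text{ has spectrum }e^{i\gamma}\}/PU(n).$$
This is a moduli space of flat connections on the one-holed torus. Give it the Atiyah–Bott form for the inner product $-\operatorname{tr}$.

**Theorem C.** *Everywhere on $\mathcal M_\gamma$, the matrix $A$ has simple spectrum $e^{i\vartheta}$, with $\vartheta\in\mathcal A$. There is a symplectomorphism from $\mathcal M_\gamma$ to the $U(n)$ coadjoint orbit $\mathcal O_\gamma$ under which $\vartheta_j-\vartheta_{j+1}=S_{jj}$ for $1\le j\le m$.*

The case $\mathcal O_\gamma=\mathbb{CP}^{n-1}$ is due to Fehér and Klimčík [FK] and to Fehér and Kluck [FKl]. For $\gamma$ sufficiently close to $(2\pi/n,\dots,2\pi/n)$, the statement follows from the local normal form theorem. Theorem C covers the whole open simplex.

For non-scalar $\nu$, the dual coordinates in Theorem A are given by the limit formulas (7). I do not obtain a closed expression for the dual Lax matrix in these coordinates.

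The idea of the proof is to treat all $\nu$ at once, on a symplectic cross-section. Subtracting a suitable closed one-form from $\theta$ gives a Liouville flow that contracts this cross-section onto the equilibrium of the spinless system.

## 2. A rigidity lemma

Let $H$ be a compact Lie group, possibly disconnected. Let $U\subset\mathfrak h^*$ be open, convex and invariant, and let $c\in U$ be fixed by $H$. Write $a^\#$ for the vector field generated by $a\in\mathfrak h$. Call a Hamiltonian $H$-manifold $(X,\omega,\Psi)$ *centred* if:

- $\Psi:X\to U$ is proper;
- $\Psi^{-1}(c)$ is a single orbit $H\cdot o$;
- $\omega=d\beta$ for an invariant form $\beta$ with $\beta(a^\#)=\langle\Psi-c,a\rangle$.

The orbit $O=H\cdot o$ is then isotropic. Its *symplectic slice* is the representation $(T_oO)^\omega/T_oO$ of the stabiliser $H_o$.

The following lemma and its proof are a version of the Liouville flow argument of Karshon and Ziltener [KZ].

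**Lemma 1.** *Let $X,X'$ be centred for the same $(H,U,c)$. Suppose that $o,o'$ have the same stabiliser and isomorphic symplectic slices. Then there is an equivariant symplectomorphism $F:X\to X'$ with $F(o)=o'$ and $\Psi'\circ F=\Psi$.*

*Proof.* By the Marle–Guillemin–Sternberg normal form theorem [GS], a neighbourhood of an isotropic orbit is determined by its stabiliser and symplectic slice. So there is an equivariant symplectomorphism $F_0$ between invariant tubular neighbourhoods of the two orbits, with $F_0(o)=o'$. It intertwines the moment maps, since they agree on the orbits.

The form $F_0^*\beta'-\beta$ is closed and invariant, and it pulls back to zero on the orbit. Hence it equals $dh$ for an invariant function $h$. Replace $\beta$ by $\beta+d(\chi h)$, where $\chi$ is an invariant cutoff equal to $1$ near the orbit. This preserves the hypotheses. By properness, for a small invariant ball $B$ around $c$, the map $F_0:\Psi^{-1}(B)\to\Psi'^{-1}(B)$ is now a diffeomorphism with $F_0^*\beta'=\beta$.

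Define $V$ by $\iota_V\omega=\beta$, and let $\varphi_s$ be the flow of $-V$. Since $V\langle\Psi,a\rangle=\beta(a^\#)$, we have
$$\Psi\circ\varphi_s-c=e^{-s}(\Psi-c),\qquad \varphi_s^*\beta=e^{-s}\beta.\tag{3}$$
By properness and convexity, $\varphi_s(y)$ exists exactly when $c+e^{-s}(\Psi(y)-c)\in U$. The same holds on $X'$.

The map $F_0$ intertwines the two flows over $B$. Therefore $F(y)=\varphi'_{-s}F_0\varphi_s(y)$ is defined and independent of $s$ for large $s$. It is smooth and equivariant, and by (3) it satisfies $F^*\beta'=\beta$ and $\Psi'\circ F=\Psi$. The same construction applied to $F_0^{-1}$ gives its inverse. ∎

## 3. The cross-section and the particle model

In Sections 3–5 we take $G=SU(n)$. Embed $K=U(m)$ in $PU(n)$ by $k\mapsto\hat k=\operatorname{diag}(k,1)$. For $Y\in\mathcal P$ put $\xi_Y=\operatorname{diag}(Y,-\operatorname{tr}Y)$, and define
$$X=\{(g,L):\Phi(g,L)=\xi_Y\text{ for some }Y\in\mathcal P\}.$$

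A matrix of signature $(m,1)$ has a unique negative eigenline, which depends smoothly on the matrix. So the traceless matrices of this signature form the open set $PU(n)\times_K\mathcal P$. By the symplectic cross-section theorem [GS, §26], its preimage under $\Phi$ is $PU(n)\times_KX$, and $X$ is a symplectic submanifold of dimension $2mn$ with $K$-moment map $Y$. The reduction of $X$ by $K$ at $\operatorname{diag}\nu$ is $M_\nu(SU(n))$.

**Lemma 2.** *On $X$, every $I_j$ is at least the smallest eigenvalue of $Y$. The matrix $g$ has simple spectrum, and $e_n$ is a cyclic vector for $g$. The group $K$ acts freely.*

*Proof.* Apply Weyl's inequality $\lambda_j(A+B)\ge\lambda_{j+1}(A)+\lambda_{n-1}(B)$ to $L=g^{-1}Lg+\xi_Y$. This gives the first claim.

If $u$ is an eigenvector of $g$, then $\langle u,\Phi u\rangle=\langle u,Lu\rangle-\langle gu,Lgu\rangle=0$. Since $\xi_Y$ is positive definite on $e_n^\perp$, no eigenvector lies in $e_n^\perp$. Hence the eigenspaces are lines and $e_n$ is cyclic. A matrix $\hat k$ that commutes with $g$ fixes every $g^le_n$, so $k=1$. ∎

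Give $GL_m=GL_m(\mathbb C)$ the flat form $i\sum dW_{ab}\wedge d\bar W_{ab}$. Left multiplication by $K$ has moment map $WW^\dagger$, which is proper as a map to $\mathcal P$. The primitive
$$\beta_W=\operatorname{Im}\operatorname{tr}(W^\dagger dW)-d\arg\det W$$
makes $GL_m$ centred at $c=1$.

The map $S=W^\dagger W$ is the moment map for right multiplication. It identifies $K\backslash GL_m$ with the Lie–Poisson manifold $\mathcal P$, and the reduced spaces with the orbits $\mathcal O_\nu$. This fixes our sign convention for $\mathcal O_\nu$.

Let $\mathcal F$ be the manifold of ordered $n$-tuples $Q=(Q_a)$ of mutually orthogonal rank-one projections. The map $(q,Q)\mapsto\sum e^{iq_a}Q_a$ is an equivariant diffeomorphism from $\mathcal A\times\mathcal F$ onto the regular part of $SU(n)$. The space $T^*\mathcal F$ consists of the pairs $(Q,\xi)$ with $\xi$ Hermitian and $\operatorname{tr}(Q_a\xi)=0$ for all $a$; its moment map is $\xi$. By Lemma 2, we therefore have a symplectic product
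$$X=T^*\mathcal A\times X',\qquad X'=\{(Q,\xi_Y)\in T^*\mathcal F: Y\in\mathcal P\}.\tag{4}$$
The group $\mathfrak S_n$ acts on $X'$ by relabelling the $Q_a$.

**Proposition 3.** *There is a $K\times\mathfrak S_n$-equivariant symplectomorphism $X'\cong GL_m$ with $Y=WW^\dagger$. Here $(k,\pi)$ acts by $W\mapsto kWr(\pi)^{-1}$, and $r$ is the standard representation. In particular, $X$ is connected.*

*Proof.* The map $Y:X'\to\mathcal P$ is proper because $\mathcal F$ is compact.

The range of $Q_a$ is null for $\xi_Y$, so it is not contained in $e_n^\perp$. It thus contains a unique unit vector $u_a$ with positive last entry. Put $u=(u_1,\dots,u_n)\in U(n)$. The group acts by $u\mapsto\hat k\,uP_\pi^{-1}$, where $P_\pi$ is the permutation matrix.

Since $\xi_1=1-nE_{nn}$, the fibre $Y=1$ consists of the unitary matrices $u$ with last row $n^{-1/2}(1,\dots,1)$. This is a single free $K$-orbit. Fix $u_0$ in it. The matrix $u_0P_\pi u_0^{-1}$ fixes $e_n$, so it equals $\operatorname{diag}(r(\pi),1)$, where $r$ is the standard representation. The stabiliser of $u_0$ is $\{(r(\pi),\pi)\}$, which is also the stabiliser of $W=1$.

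Both symplectic slices vanish, since both spaces have dimension $2m^2=2\dim K$. The canonical one-form of $T^*\mathcal F$, minus $d\arg\det u$, makes $X'$ centred at $1$. Now apply Lemma 1. ∎

## 4. The dual model

By Lemma 2, the spectral projections $P_1,\dots,P_n$ of $L$ are smooth near $X$. The matrix $L$ is the moment map for left translations, and $d\lambda_a=\operatorname{tr}(P_a\,dL)$. So $I=(I_1,\dots,I_m)$ generates the following action of $T=U(1)^m$:
$$t\cdot(g,L)=\Big(\sum_{a=1}^n\frac{t_a}{t_{a-1}}P_a\,g,\ L\Big),\qquad t_0=t_n=1.\tag{5}$$
This action preserves $\Phi$ and commutes with conjugation. It also preserves $\theta$, because $\theta(v_{I_j})=I_j$. Thus $H=K\times T$ acts on $X$ with moment map $\Psi=(Y,I)$. We identify $t$ with $\operatorname{diag}(t_1,\dots,t_m)$ when convenient.

The model space is $X_0=\mathbb C^m\times GL_m$, with
$$(k,t)\cdot(z,W)=(tz,kWt),\qquad \Psi_0=\big(WW^\dagger,\ (|z_j|^2+(W^\dagger W)_{jj})_j\big).$$
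Take $U=\mathcal P\times\mathbb R^m$ and $c=(1,(1,\dots,1))$. Then $X_0$ is centred, with base point $(0,1)$ and primitive $\beta_0=\operatorname{Im}\sum\bar z_jdz_j+\beta_W$. The stabiliser is $\{(t^{-1},t)\}$. The slice is $\mathbb C^m$ with the action $z\mapsto tz$.

**Proposition 4.** *There is an $H$-equivariant symplectomorphism $X\cong X_0$ intertwining $\Psi$ and $\Psi_0$.*

*Proof.* We verify the hypotheses of Lemma 1.

*Properness.* The preimage of a compact subset of $U$ is closed in $T^*SU(n)$. On it, $L$ is traceless with bounded gaps, hence bounded. So the preimage is compact.

*The central fibre.* Suppose $\Psi=c$. Then $\lambda_a=(n+1)/2-a$. The matrices $L$ and $L-\xi_1$ are conjugate, so $2\operatorname{tr}(L\xi_1)=\operatorname{tr}\xi_1^2$. This reads $-2nL_{nn}=nm$, that is, $L_{nn}=\lambda_n$.

Hence $e_n$ is an eigenvector for the lowest eigenvalue of $L$. After conjugating by $K$, we have $L=L_0=\operatorname{diag}(\lambda_1,\dots,\lambda_n)$. Then
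$$g^{-1}L_0g=L_0-\xi_1=\operatorname{diag}(\lambda_2,\dots,\lambda_n,\lambda_1),$$
so $ge_a$ is proportional to $e_{a+1}$, with indices modulo $n$. Since $\det g=1$, a diagonal element of $K$ conjugates $g$ to the matrix $g_0$ given by
$$g_0e_a=e_{a+1}\quad(a<n),\qquad g_0e_n=(-1)^me_1 .$$
Conversely, $o=(g_0,L_0)$ lies in $\Psi^{-1}(c)$. So $\Psi^{-1}(c)=K\cdot o$.

*The stabiliser.* By (5),
$$t\cdot o=(\hat tg_0\hat t^{-1},L_0).\tag{6}$$
Since $K$ acts freely, $H_o=\{(t^{-1},t)\}$.

*The slice.* Use coordinates $g=g_0e^{A}$, $L=L_0+B$ near $o$. The element $(t^{-1},t)$ sends $B$ to $\hat t^{-1}B\hat t$. By (6), on the submanifold $B=0$ it sends $A$ to $\hat t^{-1}A\hat t$. So, as a real representation, $T_o(T^*SU(n))$ is the sum of two copies of $\mathfrak{su}(n)$.

The group $PU(n)$ acts freely at $o$, so $d\Phi_o$ is an equivariant surjection onto one such copy. The slice $N=\ker d\Phi_o/T_o(K\cdot o)$ is therefore isomorphic to $\mathfrak{su}(n)/\mathfrak k$ as a real representation. This is a sum of $m$ inequivalent planes, the $j$-th of which is rotated by $t_j^{\pm1}$. Symplectically, then, $N\cong\mathbb C^m$ with action $z_j\mapsto t_j^{\epsilon_j}z_j$ for some signs $\epsilon_j$.

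Now $N$ is the tangent space of $Y^{-1}(1)/K$ at the $T$-fixed point $[o]$. The quadratic part of $I_j$ there is $\epsilon_j|z_j|^2$. By Lemma 2, $I_j\ge1=I_j(o)$ on this space. Hence every $\epsilon_j=1$.

*The primitive.* By Lemma 2, the function
$$\Delta=\det(e_n,ge_n,\dots,g^me_n)$$
never vanishes on $X$. It satisfies $\Delta(k\cdot y)=\det k\,\Delta(y)$. Using normalised Haar measure, put
$$\varpi=\int_Tt^*(d\arg\Delta)\,dt,\qquad \beta=\theta-\varpi .$$
The form $\varpi$ is closed and $H$-invariant. On the generator of the subgroup $e^{isa}$ of $K$, it takes the value $\operatorname{tr}a$.

By Cartan's formula and the connectedness of $X$, the function $\varpi(v_{I_j})$ is constant. By (6), its value at $o$ is $\operatorname{tr}E_{jj}=1$. Thus $\beta(a^\#)=\langle\Psi-c,a\rangle$ for all $a\in\mathfrak h$. ∎

## 5. Formulas for the dual coordinates

Let $\iota_V\omega=\beta$ for the form $\beta$ just constructed, and let $\varphi_s$ be the flow of $-V$. Let $f_j(g,L)$ be the leading $j\times j$ minor of $g$ in an ordered orthonormal eigenbasis of $L$. It is smooth and $K$-invariant, and $f_j(t\cdot y)=t_jf_j(y)$. Put
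$$\kappa_j=\Big(2\prod_{a\le j<b,\ b-a\ge2}\big(1-(b-a)^{-2}\big)\Big)^{1/2}.$$

**Proposition 5.** *The following limits exist for all $y\in X$, and they define a symplectomorphism $y\mapsto(z,W)$ as in Proposition 4:*
$$\lim_{s\to\infty}\varphi_s(y)=k(y)\cdot o,\qquad W=Y(y)^{1/2}k(y),\qquad z_j=\kappa_j^{-1}\lim_{s\to\infty}e^{s/2}f_j(\varphi_sy).\tag{7}$$
*If $Y=x\cdot1$ and all $I_j>x$, then*
$$z_j=\sqrt{I_j-x}\;f_j/|f_j|.\tag{8}$$

*Proof.* Identify $X$ with $X_0$ by Proposition 4, so that $o=(0,1)$. In the polar decomposition $W=Y^{1/2}k$ we have $\beta_W=\operatorname{Im}\operatorname{tr}((Y-1)\,dk\,k^{-1})$. So if $\iota_{V_0}\omega=\beta_0$, the flow of $-V_0$ is
$$\varphi^0_s(z,Y,k)=(e^{-s/2}z,\ 1+e^{-s}(Y-1),\ k).$$
We first correct the identification so that it intertwines $\varphi_s$ and $\varphi_s^0$.

*Step 1: comparing the primitives.* The form $\beta-\beta_0$ is closed and invariant, and it annihilates the orbit directions. It descends to the convex space $K\backslash X_0=\mathbb C^m\times\mathcal P$. Hence it equals $dh$ for a $T$-invariant function $h(z,S)$ with $h(0,1)=0$, and $V=V_0-v_h$.

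By invariance, $dh$ at $(0,1)$ equals $\sum a_j\,dS_{jj}$, and the quadratic part of $h(z,1)$ equals $\sum b_j|z_j|^2$. We show that all $a_j$ and $b_j$ vanish.

Consider the time reversal $\sigma(g,L)=(\bar g,\bar L)$. It fixes $o$ and conjugates the action of $(k,t)$ to that of $(\bar k,t^{-1})$. It reverses the signs of $\theta$ and $\varpi$. So it preserves $V$ and reverses each $v_{I_j}$. Since $V(o)=-\sum a_jv_{I_j}(o)$, and the vectors $v_{I_j}(o)$ are independent by (6), all $a_j$ vanish.

Both $V$ and $\sigma$ descend to $Y^{-1}(1)/K=\mathbb C^m$. There the linearisation of $V$ at $0$ multiplies $z_j$ by $\frac12-ib_j$. The linearisation of $\sigma$ conjugates $t$ to $t^{-1}$, so it acts antilinearly on each coordinate line. The two linearisations commute, so all $b_j$ vanish.

*Step 2: the correction.* By Step 1 and Taylor's formula,
$$h(\varepsilon z,1+\varepsilon^2(S-1))=\varepsilon^3h_\varepsilon(z,S),$$
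where $h_\varepsilon$ is invariant and smooth in all variables for $0\le\varepsilon\le1$.

By (3), $\psi_s=(\varphi_s^0)^{-1}\varphi_s$ is defined on all of $X$ for $s\ge0$. This isotopy is generated by $(\varphi_s^0)^*v_h$, which is the Hamiltonian vector field of $e^s\,h\circ\varphi_s^0$. In the time variable $\varepsilon=e^{-s/2}$, the Hamiltonian becomes $-2h_\varepsilon$. Its flow preserves the compact fibres of $\Psi$, so it exists on the whole interval $0\le\varepsilon\le1$.

Thus $\psi_\infty=\lim\psi_s$ is an equivariant symplectomorphism that preserves $\Psi$ and $o$. Letting $s\to\infty$ in $\psi_s\varphi_r=\varphi_r^0\psi_{s+r}$ gives $\psi_\infty\varphi_r=\varphi_r^0\psi_\infty$. After composing our identification with $\psi_\infty$, we have $\varphi_s=\varphi_s^0$. This proves the formula for $W$.

*Step 3: the formula for $z$.* By equivariance, $f_j(0,1)=0$, and the differential of $f_j$ there is $\kappa_j'\,dz_j$ for some $\kappa'_j\in\mathbb C$. Hence $e^{s/2}f_j\circ\varphi_s\to\kappa_j'z_j$.

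To compute $|\kappa_j'|$ we use [FA, Lemmas 3.7 and 3.9], transported by (1). They state that a pair $(g,L)$ with $\nu=(x,\dots,x)$ and all $I_j>x$ is conjugate to $L=\operatorname{diag}\lambda$, $g=e^{i\hat q}\eta^{\mathsf T}$. Here $\hat q$ is real diagonal, $\det\eta=1$, and
$$\eta_{ab}=\frac{x\,R_a^+R_b^-}{\lambda_b-\lambda_a+x},\qquad R_a^\pm=\prod_{l\ne a}\Big(1\mp\frac{x}{\lambda_a-\lambda_l}\Big)^{1/2}.$$
Cauchy's determinant formula gives
$$f_j=e^{i(\hat q_1+\dots+\hat q_j)}\prod_{a\le j<b}\Big(1-\frac{x^2}{(\lambda_a-\lambda_b)^2}\Big)^{1/2}.\tag{9}$$
Put $x=1$ and $I_l=1+|z_l|^2$, and let $z\to0$. This shows that $|\kappa_j'|=\kappa_j$. Rotating each $z_j$ by a constant phase makes $\kappa_j'=\kappa_j$, which proves (7).

*Step 4: scalar $Y$.* Let $\Sigma$ be the set where $Y$ is scalar and all $z_j\ne0$. It is preserved by $\varphi_s$, and $f_j\neq0$ on it by (9).

The function $(d\arg f_j)(V)$ is $H$-invariant and odd under $\sigma$. On $\Sigma$ we have $\Psi\circ\sigma=\Psi$, and the model shows that the fibres of $\Psi$ in $\Sigma$ are single $H$-orbits. So this function vanishes on $\Sigma$. Therefore $f_j/|f_j|$ is constant along the flow, and by (7) it equals $z_j/|z_j|$. Since $|z_j|^2=I_j-x$, this gives (8). ∎

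## 6. Proof of Theorem A and the Corollary

Equation (4) and Propositions 3 and 5 give $K$-equivariant symplectomorphisms
$$T^*\mathcal A\times GL_m\cong X\cong\mathbb C^m\times GL_m$$
that preserve $Y$. Dividing by $K$ gives the Poisson diffeomorphisms for $SU(n)$. Their restrictions to the symplectic leaves are the stated symplectomorphisms, and (2) follows from the formula for $\Psi_0$.

For $U(n)$, the regular part of the group is $(\mathbb T^0\times\mathcal F)/\mathfrak S_n$. So the cross-section is $(T^*\mathbb T^0\times X')/\mathfrak S_n$, and Proposition 3 gives the particle model.

For the dual model write $g=e^{iu}g'$ with $g'\in SU(n)$. The cross-section is then $(T^*U(1)\times X)/\mathbb Z_n$, with form $d(\operatorname{tr}L)\wedge du+\omega_X$. The generator $\zeta=e^{2\pi i/n}$ acts by $(e^{iu},g')\mapsto(\zeta^{-1}e^{iu},\zeta g')$. By (5), its action on $X$ is that of $t=(\zeta,\zeta^2,\dots,\zeta^m)$. Hence
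$$\tilde z_j=e^{i(j-n)u}z_j,\qquad \tilde W_{aj}=e^{i(j-n)u}W_{aj},\qquad Z=e^{-\lambda_1-inu}$$
identify the quotient diffeomorphically with $\mathbb C^m\times GL_m\times\mathbb C^\times$.

The flat form in $(\tilde z,\tilde W)$ is $\tilde\omega=\omega_X-\sum(n-j)\,dI_j\wedge du$. Since $\operatorname{tr}L+\sum(n-j)I_j=n\lambda_1$, the total form is
$$n\,d\lambda_1\wedge du+\tilde\omega=\frac{i\,dZ\wedge d\bar Z}{2|Z|^2}+\tilde\omega .$$
Dividing by $K$ gives the dual model.

For scalar $\nu$, equations (8) and (9) give
$$\tilde z_j=\sqrt{I_j-x}\,\prod_{l>j}e^{-i\hat q_l},\qquad Z=e^{-\lambda_1}\prod_le^{-i\hat q_l}$$
on a dense set. These are the defining formulas of [FA, §3.2]. By continuity the coordinates agree everywhere, and Theorem A is proved.

Part 1 of the Corollary follows from (2) and the Schur–Horn theorem: the diagonals of the matrices in $\mathcal O_\nu$ fill $\operatorname{conv}(\mathfrak S_m\nu)$. For part 2, the torus acts by $(z,S)\mapsto(tz,t^{-1}St)$, and its fixed points are those with $z=0$ and $S$ diagonal. For part 3, the spectral invariants of the leading principal submatrices of $S$ form a completely integrable system on every $\mathcal O_\nu$ [GS2]. Each $S_{jj}$ is a difference of traces of such submatrices. ∎

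## 7. Proof of Theorem B

Lemma 2 and (1) show that (c) implies (a) and (b). Suppose that (c) fails. Fix a Cartan subalgebra $\mathfrak t$. For a root $\alpha$, let $\mathfrak l_\alpha$ be the sum of $\mathfrak t$ and the real root plane of $\pm\alpha$.

**Claim.** *Some $\xi\in\mathcal C$ is orthogonal to some $\mathfrak l_\alpha$.*

We use the fact that every adjoint orbit of a compact semisimple algebra meets the orthogonal complement of a Cartan subalgebra. Indeed, by Kostant's convexity theorem [Ko], the orbit projects onto the convex hull of a Weyl group orbit, and this hull contains $0$.

First let $\mathfrak g=\mathfrak{su}(n)$. A Hermitian form with $p$ positive, $q$ negative and $r$ zero eigenvalues has a totally isotropic subspace of dimension $\min(p,q)+r$. For a traceless non-Lorentzian matrix this number is at least $2$. Choose an isotropic plane. The compression of the matrix to the Euclidean orthogonal complement of this plane is traceless, so it has zero diagonal in some orthonormal basis. We obtain an element of $\mathcal C$ with zero diagonal and $\xi_{12}=0$, as required.

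Now let $\mathfrak g$ be of any other type. Some simple root has coefficient $d\ge2$ in the highest root. The roots whose coefficient at this simple root is divisible by $d$ form a proper closed subsystem of full rank. This is the Borel–de Siebenthal construction, and it gives a proper semisimple subalgebra $\mathfrak g'\supset\mathfrak t$. Conjugate an element of $\mathcal C\cap\mathfrak t$ within $\mathfrak g'$ to some $\xi\perp\mathfrak t$. Then $\xi\perp\mathfrak l_\alpha$ for every root $\alpha$ outside the subsystem. The claim is proved.

Choose a generic $J_0\in\ker\alpha\subset\mathfrak t$, so that its centraliser is $\mathfrak l_\alpha$. For small $\varepsilon>0$, the element $g=\exp(\varepsilon J_0)$ is not regular, and $1-\operatorname{Ad}_{g^{-1}}$ has image $\mathfrak l_\alpha^\perp$. This image contains $\xi$, so (a) fails.

Let $\mathcal C_0$ be the orbit of $J_0$. By Kirwan's convexity theorem [Ki], the set $\mathcal C_0-\mathcal C_0$ meets a closed Weyl chamber in a convex polytope. The cone over a polytope is closed and $G$ is compact, so $\Gamma=\mathbb R_{\ge0}(\mathcal C_0-\mathcal C_0)$ is closed. Since $\xi\perp\mathfrak l_\alpha$, for some $B\in\mathfrak g$ we have
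$$\xi=[B,J_0]=\lim_{s\downarrow0}s^{-1}(\operatorname{Ad}_{\exp sB}J_0-J_0)\in\Gamma .$$
Hence $\xi=J-\operatorname{Ad}_{g^{-1}}J$ for some $g$ and some $J$ conjugate to a multiple of $J_0$. This $J$ is not regular, so (b) fails. ∎

## 8. Proof of Theorem C

We use the following facts from Alekseev, Malkin and Meinrenken [AMM].

- The double $SU(n)^2$, with action $(g,A)\mapsto(k_1gk_2^{-1},k_1Ak_1^{-1})$, is quasi-Hamiltonian with moment map $(A,g^{-1}A^{-1}g)$.
- Adding a two-form pulled back by this moment map gives a quasi-Hamiltonian structure for conjugation, with moment map $\mu=Ag^{-1}A^{-1}g$. Its reduced spaces are the moduli spaces with their Atiyah–Bott forms.
- Over an invariant domain on which $\exp$ is a diffeomorphism, adding a two-form pulled back by the moment map gives an ordinary Hamiltonian space. Its moment map is the logarithm, and its reduced spaces are unchanged.

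Let $\mathcal D$ be the convex set of positive definite $n\times n$ matrices with trace $2\pi$. The map $\rho\mapsto e^{i\rho}$ embeds $\mathcal D$ as an open subset of $SU(n)$. Put $X^c=\mu^{-1}(e^{i\mathcal D})$. Multiplying a group-valued moment map by a central element preserves the axioms. Applying the third fact to $e^{-2\pi i/n}\mu$ therefore makes $X^c$ a Hamiltonian $PU(n)$-space with moment map $\rho-2\pi/n$.

*The matrix $A$ is regular.* The path $e^{is\rho}g^{-1}Ag$, for $0\le s\le1$, joins $g^{-1}Ag$ to $A$. Its eigenangles have analytic branches, with derivatives $\langle v,\rho v\rangle>0$ for unit eigenvectors $v$. List all their $2\pi$-translates in nonincreasing order as continuous functions $\vartheta_j(s)$, $j\in\mathbb Z$, with $\vartheta_{j+n}=\vartheta_j-2\pi$. Each $\vartheta_j$ is strictly increasing.

The endpoints of the path are conjugate, so $\vartheta_j(1)=\vartheta_{j-l}(0)$ for a fixed integer $l$. The sum $\vartheta_1+\dots+\vartheta_n$ increases by $\operatorname{tr}\rho=2\pi$, so $l=1$. Thus $\vartheta_{j-1}(0)>\vartheta_j(0)$ for all $j$, and $A$ has simple spectrum.

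*The torus action.* The functions $I_j=\vartheta_j-\vartheta_{j+1}$, with $\vartheta\in\mathcal A$, are now smooth on $X^c$. They are class functions of the first moment map $A$. By the moment map condition, they generate the action (5), with $A$ and its spectral projections in place of $L$ and its projections. This action fixes $A$ and $g^{-1}Ag$, so the added two-forms do not affect it. Thus $H=PU(n)\times T$ acts on $X^c$ with moment map $\Psi=(\rho-2\pi/n,\,I)$.

*Freeness.* A nonscalar unitary matrix commuting with $g$ and $A$ would give a proper nonzero invariant subspace $E$, with $\det\mu|_E=1$. This is impossible, because every proper nonempty partial sum of eigenvalues of $\rho$ lies in $(0,2\pi)$. So $PU(n)$ acts freely, and $\rho:X^c\to\mathcal D$ is a proper submersion.

*The central fibre.* At $\rho=2\pi/n$ we have $g^{-1}Ag=e^{-2\pi i/n}A$. So $A$ is conjugate to $A_0=\exp(2\pi iL_0/n)$, and $g$ permutes the eigenlines of $A$ cyclically. As in Section 4, this fibre is the $PU(n)$-orbit of $o=(g_0,A_0)$, and $H_o=\{(\hat t^{-1},t)\}$. Put $c=\Psi(o)=(0,(2\pi/n,\dots,2\pi/n))$. The slice vanishes, because $\dim X^c=2\dim PU(n)$.

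*The primitive.* By Ehresmann's theorem, $X^c$ is diffeomorphic to $PU(n)\times\mathcal D$. It is therefore connected, and $H^2(X^c;\mathbb R)=0$. Choose an invariant primitive $\beta$ of the symplectic form. The functions $\beta(a^\#)-\langle\Psi-c,a\rangle$ are constant, and they define an invariant element of $\mathfrak h^*$. This element vanishes on $\mathfrak{su}(n)$ by semisimplicity, and on $\mathfrak h_o$ by evaluation at $o$. These subspaces span $\mathfrak h$. So $X^c$ is centred, with $U=(\mathcal D-2\pi/n)\times\mathbb R^m$.

*The model.* Consider the symplectic quotient
$$X_0^c=\{W\in GL_n(\mathbb C):\operatorname{tr}WW^\dagger=2\pi\}/U(1),$$
with the action $[W]\mapsto[kW\hat t]$. Its moment map is given by $\rho=WW^\dagger$ and $I_j=(W^\dagger W)_{jj}$. Again $PU(n)$ acts freely, $\rho$ is proper, and the central fibre is one orbit. The base point $W=\sqrt{2\pi/n}\cdot1$ has the same stabiliser and moment value as $o$, and its slice is zero. The preceding paragraph shows that $X_0^c$ is centred too.

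Lemma 1 gives $X^c\cong X_0^c$. Reducing at $\rho=\operatorname{diag}\gamma$ and setting $S=W^\dagger W$ proves the theorem. ∎

## References

- [AMM] A. Alekseev, A. Malkin, E. Meinrenken, *Lie group valued moment maps*, J. Differential Geom. 48 (1998); arXiv:dg-ga/9707021.
- [CJRX] Z. Chen, K. Jiang, N. Reshetikhin, H. Xiao, *Superintegrability of stratified symplectic spaces*, arXiv:2609.01953.
- [FA] L. Fehér, V. Ayadi, *Trigonometric Sutherland systems and their Ruijsenaars duals from symplectic reduction*, J. Math. Phys. 51 (2010); arXiv:1005.4531.
- [FF] L. Fehér, M. Fairon, *Integrable systems from Poisson reductions of generalized Hamiltonian torus actions*, arXiv:2507.12051.
- [FK] L. Fehér, C. Klimčík, *Self-duality of the compactified Ruijsenaars–Schneider system from quasi-Hamiltonian reduction*, Nucl. Phys. B 860 (2012); arXiv:1101.1759.
- [FKl] L. Fehér, T. J. Kluck, *New compact forms of the trigonometric Ruijsenaars–Schneider system*, Nucl. Phys. B 882 (2014).
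- [GS] V. Guillemin, S. Sternberg, *Symplectic Techniques in Physics*, Cambridge University Press, 1984.
- [GS2] V. Guillemin, S. Sternberg, *The Gelfand–Cetlin system and quantization of the complex flag manifolds*, J. Funct. Anal. 52 (1983).
- [Ki] F. Kirwan, *Convexity properties of the moment mapping, III*, Invent. Math. 77 (1984).
- [KKS] D. Kazhdan, B. Kostant, S. Sternberg, *Hamiltonian group actions and dynamical systems of Calogero type*, Comm. Pure Appl. Math. 31 (1978).
- [Ko] B. Kostant, *On convexity, the Weyl group and the Iwasawa decomposition*, Ann. Sci. École Norm. Sup. 6 (1973).
- [KZ] Y. Karshon, F. Ziltener, *Hamiltonian group actions on exact symplectic manifolds with proper momentum maps are standard*, arXiv:1607.03627.
- [LMRS] A. Liashyk, G. Ma, N. Reshetikhin, I. Sechin, *Low-dimensional tori in Calogero–Moser–Sutherland systems*, arXiv:2506.16610.
- [MZ] G. Ma, J. Zhang, *Stratified superintegrability of spin Calogero–Moser–Sutherland systems*, arXiv:2611.01002.
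- [Re] N. Reshetikhin, *Degenerate integrability of spin Calogero–Moser systems and the duality with the spin Ruijsenaars systems*, Lett. Math. Phys. 63 (2003); arXiv:math/0202245.
- [Ru] S. N. M. Ruijsenaars, *Action-angle maps and scattering theory for some finite-dimensional integrable systems III*, Publ. RIMS 31 (1995).
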